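\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\II}{\mathrm{II}}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\MM}{\mathcal M}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Coupled flows in $G_2$ geometry beyond coassociative data:\\ existence, attraction and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dwivedi and Pindiprolu coupled the Laplacian flow of closed $G_2$ structures to a corrected mean curvature flow of coassociative submanifolds. We extend their flow to a parabolic flow of arbitrary immersed compact four-manifolds. It has a unique solution from every initial immersion. While the ambient flow is smooth, the solution continues as long as the second fundamental form is bounded in $L^p$ for some $p>4$.

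We then show that coassociatives attract. Suppose that the initial $G_2$ structure is $C^{0,\alpha}$ close to a torsion-free one and that the initial immersion is $C^1$ close to a coassociative. The flow converges to a torsion-free coassociative pair exactly when the initial three-form pulls back to an exact form. The immersion need not be coassociative and the ambient cohomology class may vary.

Finally, we show that global existence fails for general coassociative data. Arbitrarily near a torsion-free structure, a compact coassociative can develop a conical singularity in finite time while the ambient flow stays smooth and converges. The same example shows that the continuation criterion is false for $p<4$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Mean curvature flow coupled to K\"ahler--Ricci flow can be started from any compact submanifold, and it preserves the Lagrangian condition \cite{Smo,LP}. Lotay and Pacini \cite{LP} suggested looking for a counterpart in $G_2$ geometry. Ideally such a flow should be defined for all submanifolds, should preserve the coassociative ones, and should carry nearby submanifolds to coassociative ones. We give a flow with these three properties and show that it can become singular.

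Let $\varphi$ be a closed $G_2$ structure on $M^7$, with metric $g$, dual four-form $\psi=*\varphi$ and torsion form $\tau=d^*\varphi$. Bryant's Laplacian flow \cite{Bry} is $\partial_t\varphi=\Delta_\varphi\varphi=d\tau$. It has a unique short-time solution by Bryant and Xu \cite{BX}. An immersion $i:\Sigma^4\to M$ is coassociative if $i^*\varphi=0$ \cite{HL}. For any immersion we write $\nu$, $\II$ and $H$ for the normal bundle, the second fundamental form and the mean curvature vector, and we set
\[
 \theta=i^*\tau,\qquad JV=i^*(V\ip\varphi),\qquad DV=d(JV)\qquad(V\in\Gamma(\nu)).
\]

Dwivedi and Pindiprolu \cite{DP} showed that mean curvature flow in a Laplacian flow background need not preserve coassociatives. They corrected it by the normal field $W$ of least $L^2$ norm with $D(H+W)=-d\theta$. If $X$ is their extension of $W$ to $M$, their system is
\begin{equation}\label{eq:DP}
 \partial_t\varphi=\Delta_\varphi\varphi+\Lie_X\varphi,\qquad \partial_ti=H.
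\end{equation}
Ambient diffeomorphisms transform it into
\begin{equation}\label{eq:flow}
 \partial_t\varphi=\Delta_\varphi\varphi,\qquad \partial_ti=H+W,
\end{equation}
and back. We use the second form, which also makes sense for immersions.

They prove short-time existence and uniqueness from coassociative embeddings \cite[Theorem 1.1]{DP}. They also prove convergence near a torsion-free coassociative pair \cite[Theorem 1.3]{DP}. There the initial embedding is coassociative, the ambient cohomology class is fixed, and closeness is measured in $C^{N,\alpha}$, with $N\geq14$ in their proof. Away from coassociatives their correction keeps $i^*\varphi$ constant, so it cannot produce a coassociative from other data. They ask whether the flow can start from other embeddings, whether a different correction can drive $i^*\varphi$ to zero, and whether a coassociative can become singular before the ambient flow does \cite[Section 5, Questions 1 and 2]{DP}.

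In what follows $M$ and $\Sigma$ are closed and connected, all initial data and solutions are smooth, and $0<\alpha<1$.

\subsection{The flow of arbitrary immersions}

Let $J^*:\Lambda^2T^*\Sigma\to\nu$ be the pointwise adjoint of $J$. Let $P$ be the $L^2$ orthogonal projection onto exact two-forms for the induced metric. From now on the correction in \eqref{eq:flow} is
\begin{equation}\label{eq:W}
 W=J^*P\theta .
\end{equation}
This is defined for every immersion. It requires no right inverse of $D$ and no orientation of $\Sigma$.

\begin{theorem}\label{thm:existence}
Let $\varphi_t$, $0\leq t<T_\varphi$, be the maximal Laplacian flow from a closed $G_2$ structure $\varphi_0$, and let $i_0:\Sigma^4\to M$ be any immersion.
\begin{enumerate}
\item[(a)] The system \eqref{eq:flow}--\eqref{eq:W} has a unique solution from $(\varphi_0,i_0)$ on a maximal interval $[0,T)$, with $0<T\leq T_\varphi$.
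\item[(b)] If $i_0$ is coassociative, then every $i_t$ is coassociative and $W$ is the minimum norm correction of \cite{DP}.
\item[(c)] If $T<T_\varphi$, then $\limsup_{t\to T}\|\II\|_{L^p}=\infty$ for every $p>4$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:DP}, with the correction \eqref{eq:W}, has a unique short-time solution from every embedding, and for coassociative data this is the solution of \cite[Theorem 1.1]{DP}. Part (c) replaces the criterion of \cite[Proposition 3.13]{DP}, which assumes $C^{6,\alpha}$ bounds and a lower bound for the tubular radius.

\subsection{Attraction and singularities}

\begin{theorem}\label{thm:stability}
Let $\bar\varphi$ be torsion-free and let $\bar i:\Sigma\to M$ be a coassociative immersion. For each $\alpha\in(0,1)$ there is $\varepsilon_0>0$ with the following property. Let $\varphi_0$ be a closed $G_2$ structure and $i_0$ an immersion with
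\[
 \|\varphi_0-\bar\varphi\|_{C^{0,\alpha}}+\operatorname{dist}_{C^1}(i_0,\bar i)<\varepsilon_0 .
\]
Then the following are equivalent.
\begin{enumerate}
\item[(i)] $[i_0^*\varphi_0]=0$ in $H^3(\Sigma,\mathbb R)$.
\item[(ii)] The solution exists for all time and converges smoothly and exponentially to a pair $(\varphi_\infty,i_\infty)$ with $\varphi_\infty$ torsion-free and $i_\infty^*\varphi_\infty=0$.
\end{enumerate}
If $[\varphi_0]=[\bar\varphi]$, then (i) holds and $\varphi_\infty\in\mathrm{Diff}_0(M)\cdot\bar\varphi$.
\end{theorem}

The $C^1$ topology cannot be weakened to $C^{0,\beta}$ for any $\beta<1$; see Remark~\ref{rem:loop}.

Stability of the ambient flow alone is due to Lotay and Wei \cite{LW}, and Li and Li \cite{LL} recently obtained it from $C^0$ closeness. We claim nothing new about the ambient flow by itself. For mean curvature flow in a fixed metric, Tsai and Wang \cite{TW} proved $C^1$ stability of strongly stable minimal submanifolds, and Lee and Tsai \cite{LT} proved it for minimal Lagrangians in K\"ahler--Einstein manifolds of nonpositive curvature under Hamiltonian perturbations. In Theorem~\ref{thm:stability} the coassociative may have deformations and the perturbation is arbitrary.

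One might hope that $T=T_\varphi$ for all coassociative data, at least when $\varphi_0$ is almost torsion-free. This is false.

\begin{theorem}\label{thm:singular}
Let $Q\subset\mathbb{CP}^4$ be a smooth quintic with a Ricci-flat K\"ahler metric, and let $\bar\varphi$ be the product torsion-free $G_2$ structure on $M=S^1\times Q$. Every $C^\infty$ neighborhood of $\bar\varphi$ contains a closed $\varphi_0\in[\bar\varphi]$ for which there is a compact embedding $i_0$, coassociative for both $\varphi_0$ and $\bar\varphi$, with the following properties.
\begin{enumerate}
\item[(a)] The Laplacian flow from $\varphi_0$ exists for all time and converges, but $T<\infty$.
\item[(b)] As $t\to T$, the submanifolds converge to a coassociative with one singular point, modelled on the cone $\{w_1^2+w_2^2+w_3^2=0\}\subset\mathbb C^3\subset\mathbb R^7$. After dilation by $(T-t)^{-1/2}$ about this point, they converge to a smooth affine quadric.
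\item[(c)] The mean curvature stays bounded, $\|\II\|_{L^p}$ stays bounded for every $p<4$, and
\[
 C^{-1}(T-t)^{-1}\leq\sup|\II|^2\leq C(T-t)^{-1}.
\]
\end{enumerate}
\end{theorem}

The data here are coassociative, so this is a statement about the original flow of \cite{DP}, and it answers their Question 2. It also shows that the threshold $4$ in Theorem~\ref{thm:existence}(c) is optimal and that $\varepsilon_0$ in Theorem~\ref{thm:stability} must depend on $\bar i$. Theorems~\ref{thm:existence} and \ref{thm:stability} provide the modified correction sought in their Question 1. We do not treat the instanton system of \cite{DP}.

\subsection{Strategy of proofs}

\noindent\textbf{Existence and preservation.}
At a coassociative, the correction of \cite{DP} can be rewritten as \eqref{eq:W}. This expression uses only one derivative of the immersion, so \eqref{eq:flow} is a lower order perturbation of mean curvature flow. Preservation follows from uniqueness and the finite-dimensional construction of \cite[Lemma 3.9]{DP}.

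\medskip\noindent\textbf{Long-time behavior.}
We use scale-invariant norms with time weights, in the spirit of Koch and Lamm \cite{KL} and of \cite{LL}. The additional difficulty is that $P$ is unbounded on $C^0$ and is formed from a metric on which we have only $C^0$ control at time zero. We show that $P$ loses at most a factor $t^{-\alpha/2}$. The H\"older hypothesis on $\varphi_0$ gains exactly this factor. We handle the deformations of $\bar i$ by choosing a new reference coassociative after each time step, a standard device for integrable kernels (compare \cite{AA}).

\medskip\noindent\textbf{Singularities.}
Picard and Suan \cite{PS} reduced the Laplacian flow on $S^1\times Q$ to a complex Monge--Amp\`ere flow. In their gauge, we show that hyperplane sections of $Q$ move by an ordinary differential equation on the space of hyperplanes. Its vector field extends continuously to nodal sections. We choose the initial K\"ahler form so that it is transverse to the nodal locus.

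\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:basics} collects the geometric and analytic background. Section~\ref{sec:system} proves Theorems~\ref{thm:existence} and \ref{thm:stability}, and Section~\ref{sec:example} proves Theorem~\ref{thm:singular}. Section~\ref{sec:questions} records what remains open.

\section{Basics on coassociatives and parabolic equations}\label{sec:basics}

We write $\|\cdot\|_k$ and $\|\cdot\|_{k,\alpha}$ for $C^k$ and $C^{k,\alpha}$ norms in space, taken with fixed smooth metrics and connections, and we set $\|\cdot\|_{k,0}=\|\cdot\|_k$.

\medskip\noindent\textbf{Coassociatives.}
Orient a coassociative as in \cite{DP}. Then $J$ is an isomorphism from $\nu$ to $\Lambda^2_-T^*\Sigma$, and
\begin{equation}\label{eq:J}
 J^*J=2,\qquad JJ^*=1-*,\qquad H=-J^*\theta .
\end{equation}
The formula for $H$ is in \cite[Section 2]{PR} and \cite[Lemma 3.1]{DP}. By Hodge theory, $D$ maps onto the exact three-forms and $J(\ker D)$ is the space of harmonic anti-self-dual forms. We write $\Pi$ for the $L^2$ projection onto $\ker D$. If a family of coassociatives for a Laplacian flow has normal velocity $V$, then differentiating $i^*\varphi=0$ gives
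\begin{equation}\label{eq:compatible}
 DV=-d\theta .
\end{equation}

\medskip\noindent\textbf{Graphs.}
Fix a smooth immersion $i_\sharp$ and a smooth metric on $M$, and let $N$ be the normal bundle. The normal exponential map is a local diffeomorphism on a closed disc bundle in $N$. For a section $u$ of this disc bundle, put $i_u=\exp\circ\,u$. Every immersion $C^1$ close to $i_\sharp$ is a reparametrization of some $i_u$ with $\|u\|_1$ small. Let $p_u:i_u^*TM\to N$ be the projection onto the fibre directions along $di_u(T\Sigma)$. For any $G_2$ structure,
\begin{equation}\label{eq:graphH}
 p_uH=a^{jk}\nabla_j\nabla_ku+b .
\end{equation}
Here $a^{jk}$ is the inverse of the induced metric. Both $a$ and $b$ are smooth functions of $x,u,\nabla u$ and $\varphi\circ i_u$, and $b$ also depends affinely on $(\nabla\varphi)\circ i_u$.

We need McLean's theorem \cite{McL} with parameters, as in \cite[Theorem 2.8]{KoL} and \cite[Lemma 3.9]{DP}.

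\begin{lemma}\label{lem:family}
Let $\varphi_s$ be a smooth finite-dimensional family of closed $G_2$ structures. Suppose that $i_\sharp$ is coassociative for $\varphi_0$ and that $[i_\sharp^*\varphi_s]=0$. Form $N$, $D$ and $\Pi$ at $(\varphi_0,i_\sharp)$. For small $s$ and small $z\in\ker D$ there is a smooth family of smooth sections $u_{s,z}$ with
\[
 u_{0,0}=0,\qquad \Pi u_{s,z}=z,\qquad i_{u_{s,z}}^*\varphi_s=0 .
\]
At each member of the family, the normal parts of the $z$-derivatives form a basis for the kernel of its own operator $D$.
\end{lemma}

\begin{proof}
The map $u\mapsto(\Pi u,i_u^*\varphi_s)$ sends $C^{2,\alpha}$ sections to the sum of $\ker D$ and the exact $C^{1,\alpha}$ three-forms. Its derivative at $(s,u)=(0,0)$ is the isomorphism $(\Pi,D)$. The implicit function theorem and elliptic regularity give the family. The normal parts of the $z$-derivatives are independent and lie in the kernel, which has dimension $b_2^-(\Sigma)$ at every member.
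\end{proof}

\medskip\noindent\textbf{Change of gauge.}
Suppose that $\partial_t\varphi=\Delta_\varphi\varphi+\Lie_Z\varphi$ for a time-dependent vector field $Z$. Let $\partial_tF=-Z\circ F$ with $F_0=\mathrm{id}$. All terms of \eqref{eq:flow} are natural under diffeomorphisms. Hence $(F^*\varphi,F^{-1}\circ i)$ solves \eqref{eq:flow} exactly when $\partial_ti=H+W-Z$. For graphs, this equation modulo tangential motion is
\begin{equation}\label{eq:graph}
 \partial_tu=p_u(H+W-Z).
\end{equation}
To recover $i$ from $u$, write $di_u(Y)$ for the tangential part of $\partial_ti_u+Z$ and compose $i_u$ with the flow of $-Y$.

\medskip\noindent\textbf{Linear estimates.}
Let $L_t$ be a second order operator on a bundle over a closed manifold, satisfying a uniform Legendre--Hadamard condition. Assume that its coefficients are measurable in $t$ and bounded in $C^{k,\alpha}$. Then the initial value problem for $\partial_tu+L_tu=f$ is uniquely solvable on $[0,T]$, and
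\begin{equation}\label{eq:Schauder}
 \sup_t\|u\|_{k+2,\alpha}\leq C\Bigl(\|u(0)\|_{k+2,\alpha}+\sup_t\|f\|_{k,\alpha}\Bigr),
\end{equation}
with $C$ uniform for bounded $T$. See \cite{DZ} and \cite[Chapter 5]{Lun}.

\begin{lemma}\label{lem:bootstrap}
Let $u$ be locally bounded in $C^{2,\alpha}$ and solve $\partial_tu=a(t,x,u,\nabla u)\nabla^2u+f$ on $[t_0,t_1)$. Assume the following.
\begin{itemize}
\item The section $u$ is bounded in $C^{1,\alpha}$.
\item The coefficient $a$ has bounded derivatives of all orders in $(x,u,\nabla u)$ and satisfies a uniform Legendre--Hadamard condition along $u$.
\item For each $k\geq0$, a bound on $\|u(t)\|_{k+1,\alpha}$ implies a bound on $\|f(t)\|_{k,\alpha}$.
\end{itemize}
Then all spatial derivatives of $u$ are bounded on $[t_0+1,t_1)$ in terms of these data. If $t_1<\infty$ and $u(t_0)$ is smooth, they are bounded on $[t_0,t_1)$.
\end{lemma}

\begin{proof}
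Regard the equation as linear in $u$. Then \eqref{eq:Schauder} improves a $C^{k+1,\alpha}$ bound to a $C^{k+2,\alpha}$ bound. For the first assertion, work on an interval of length one and multiply by a time cutoff at each step.
\end{proof}

Fix $T_0\geq2$ and $0<T\leq T_0$. For $\gamma\in\{0,\alpha\}$ put
\[
 \|u\|_{\XX_\gamma}=\sup_{0<t\leq T}\bigl(\|u\|_{1,\gamma}+t^{\frac{1+\alpha-\gamma}2}\|u\|_{2,\alpha}\bigr),\qquad
 |f|_t=\|f\|_0+t^{\frac\alpha2}\|f\|_{0,\alpha},\qquad
 \|f\|_{\YY_\gamma}=\sup_{0<t\leq T}t^{\frac{1-\gamma}2}|f|_t .
\]
Uniformly in $t$, we have $|f_1f_2|_t\leq C|f_1|_t|f_2|_t$, and composition with a smooth function is Lipschitz on $|\cdot|_t$-bounded sets. Interpolation gives
\begin{equation}\label{eq:interp}
 |u|_t+|\nabla u|_t+t^{\frac{1-\gamma}2}|\nabla^2u|_t\leq C\|u\|_{\XX_\gamma}.
\end{equation}
For smooth $u$, the norm $\|u\|_{\XX_\gamma}$ is continuous in $T$ and tends to $\|u(0)\|_{1,\gamma}$ as $T\to0$.

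\begin{lemma}\label{lem:weighted}
Let $L$ be a Laplace-type operator with smooth time-independent coefficients. A smooth solution of $\partial_tu+Lu=f$ satisfies
\[
 \|u\|_{\XX_\gamma}\leq C(L,T_0)\bigl(\|u(0)\|_{1,\gamma}+\|f\|_{\YY_\gamma}\bigr).
\]
\end{lemma}

\begin{proof}
We use the standard bound $\|e^{-tL}\|_{C^r\to C^s}\leq Ct^{-(s-r)/2}$ for real $0\leq r\leq s$ and $t\leq T_0$. It controls $e^{-tL}u(0)$. For the Duhamel integral, normalize $\|f\|_{\YY_\gamma}=1$. Its $C^{1,\gamma}$ norm is at most
\[
 C\int_0^t(t-s)^{-\frac{1+\gamma}2}s^{-\frac{1-\gamma}2}\,ds\leq C.
\]
In $C^{2,\alpha}$, the integral over $[0,t/2]$ is at most
\[
 Ct^{-1-\frac\alpha2}\int_0^{t/2}s^{-\frac{1-\gamma}2}\,ds\leq Ct^{-\frac{1+\alpha-\gamma}2}.
\]
The integral over $[t/2,t]$ obeys the same bound by \eqref{eq:Schauder}.
\end{proof}

\section{The coupled system}\label{sec:system}

\subsection{The correction}

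We first compare \eqref{eq:W} with the correction of \cite{DP}.

\begin{proposition}\label{prop:agree}
At a coassociative immersion, $D(H+W)=-d\theta$ and $\Pi W=0$. Hence $W$ is the solution of this equation with least $L^2$ norm.
\end{proposition}

\begin{proof}
The form $\theta'=\theta-P\theta$ is coclosed, and $d\theta'=d\theta$. By \eqref{eq:J} we have $H+W=-J^*\theta'$, so
\[
 D(H+W)=-d(\theta'-*\theta')=-d\theta .
\]
If $DV=0$, then $JV$ is harmonic and $\langle W,V\rangle_{L^2}=\langle P\theta,JV\rangle_{L^2}=0$.
\end{proof}

Next we study the dependence of $P$ on the metric. Fix a smooth metric $h$ on $\Sigma$. For another metric $g_\Sigma$, with projection $P$, define a positive endomorphism $A$ of $\Lambda^2T^*\Sigma$ by
\[
 \langle\xi,\xi'\rangle_{g_\Sigma}\,d\mu_{g_\Sigma}=\langle A\xi,\xi'\rangle_h\,d\mu_h .
\]
The projection $P_h$ of $h$ is a pseudodifferential operator of order zero. It is therefore bounded on $C^{k,\alpha}$ and on $L^q$ for $1<q<\infty$.

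\begin{lemma}\label{lem:P}
\leavevmode
\begin{enumerate}
\item[(a)] For each $k\geq0$, the operator $P$ on $C^{k,\alpha}$ depends smoothly on $g_\Sigma\in C^{k,\alpha}$. Its norm is bounded in terms of the $C^{k,\alpha}$ norms of $g_\Sigma$ and $g_\Sigma^{-1}$.
\item[(b)] There are $\rho_0,C>0$, depending on $h,\alpha,T_0$, such that if $0<t\leq T_0$ and $|A-I|_t\leq\rho_0$, then every two-form $\theta$ satisfies
\[
 |P\theta|_t\leq Ct^{-\alpha/2}|\theta|_t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\xi=P\theta$ is the unique exact form with $P_hA(\theta-\xi)=0$. Write $\xi=d\beta$ with $\beta$ coexact for $h$. Then $\|\beta\|_{W^{1,2}}\leq C\|\theta\|_{L^2}$, and $\beta$ is a weak solution of
\[
 d_h^*(A\,d\beta)+dd_h^*\beta=d_h^*(A\theta).
\]
This system is in divergence form and satisfies the Legendre--Hadamard condition. Elliptic Schauder theory \cite[Chapter 5]{GM} gives $\|\beta\|_{k+1,\alpha}\leq C\|\theta\|_{k,\alpha}$, with $C$ as stated in (a). It follows that $P_hA$ is invertible on exact $C^{k,\alpha}$ forms, with inverse $PA^{-1}$. The formula $P=(P_hA)^{-1}P_hA$ gives smooth dependence.

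For (b), write the defining equation as
\[
 \xi=P_h\bigl(\theta+(A-I)(\theta-\xi)\bigr).
\]
Put $q=4/\alpha$. For small $\rho_0$, the $L^q$ bound on $P_h$ gives $\|\xi\|_{L^q}\leq C\|\theta\|_0$. The $C^{0,\alpha}$ bound gives
\[
 t^{\alpha/2}\|\xi\|_{0,\alpha}\leq C|\theta|_t+C\rho_0|\xi|_t .
\]
Comparing $|\xi|$ with its average over a ball of radius comparable to $\sqrt t$, we also get
\[
 \|\xi\|_0\leq Ct^{\alpha/2}\|\xi\|_{0,\alpha}+Ct^{-\alpha/2}\|\xi\|_{L^q}.
\]
Therefore $|\xi|_t\leq Ct^{-\alpha/2}|\theta|_t+C\rho_0|\xi|_t$, and the last term can be absorbed.
\end{proof}

In a smooth ambient background, \eqref{eq:graph} thus has the form
\begin{equation}\label{eq:quasi}
 \partial_tu=a^{jk}(t,x,u,\nabla u)\nabla_j\nabla_ku+f(t,u),
\end{equation}
where, for each $k\geq0$, the nonlocal term $f$ is a smooth map from $C^{k+1,\alpha}$ to $C^{k,\alpha}$ that is bounded on bounded sets. In particular, Lemma~\ref{lem:bootstrap} applies to \eqref{eq:quasi}.

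\subsection{Existence and preservation}

\begin{proof}[Proof of Theorem~\ref{thm:existence}(a)]
Take $i_\sharp=i_0$ and $Z=0$. Put $L=-a^{jk}(0,x,0,0)\nabla_j\nabla_k$, and write \eqref{eq:quasi} as $\partial_tu+Lu=\mathcal N(t,u)$. On a short interval $[0,t_1]$, consider sections with $u(0)=0$ and finite norm
\[
 \|u\|_*=\sup_t\|u\|_{2,\alpha}+\operatorname*{ess\,sup}_t\|\partial_tu\|_{0,\alpha}.
\]
They satisfy $\|u\|_{0,\alpha}\leq t_1\|u\|_*$, and hence $\|u\|_{1,\alpha}\leq Ct_1^{1/2}\|u\|_*$ by interpolation. On the ball of radius $\Lambda$, and for small $t_1$, it follows that
\[
 \|\mathcal N(t,u)-\mathcal N(t,v)\|_{0,\alpha}
 \leq C_\Lambda\bigl(t_1^{1/2}\|u-v\|_{2,\alpha}+\|u-v\|_{1,\alpha}\bigr)
 \leq C_\Lambda t_1^{1/2}\|u-v\|_* .
\]
Also $\mathcal N(t,0)$ is bounded in $C^{0,\alpha}$. Choose $\Lambda$ large and then $t_1$ small. By \eqref{eq:Schauder}, the map $u\mapsto(\partial_t+L)^{-1}\mathcal N(\cdot,u)$ is a contraction of this ball.

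Its fixed point has bounded spatial derivatives of all orders by Lemma~\ref{lem:bootstrap}, and the equation then gives smoothness in time. Removing the tangential velocity gives a solution of \eqref{eq:flow}.

Any two smooth solutions with the same initial value are graphs in a common such ball for a short time. They therefore have the same graph, and the same reparametrization. Applying this at the last time of agreement proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}(b)]
We follow \cite[Lemma 3.9]{DP}. Suppose that $i_{t_0}$ is coassociative. Since $[\varphi_t]$ is constant, Lemma~\ref{lem:family} gives a family $j(t,z)$ of $\varphi_t$-coassociatives with $j(t_0,0)=i_{t_0}$. Along each of them, both $(\partial_tj)^\perp$ and $H+W$ solve \eqref{eq:compatible}, the latter by Proposition~\ref{prop:agree}. Hence
\[
 H+W-(\partial_tj)^\perp=\sum_kc^k(t,z)\,(\partial_{z^k}j)^\perp
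\]
for smooth functions $c^k$. Solve $\dot z^k=c^k(t,z)$ with $z(t_0)=0$. The coassociatives $j(t,z(t))$ have normal velocity $H+W$. By uniqueness, they are reparametrizations of $i_t$ for $t$ slightly larger than $t_0$. Since the condition $i_t^*\varphi_t=0$ is closed in $t$, it holds on $[0,T)$. The assertion about $W$ is Proposition~\ref{prop:agree}.
\end{proof}

\subsection{Continuation}

\begin{proof}[Proof of Theorem~\ref{thm:existence}(c)]
Suppose that $T<T_\varphi$. Since $P$ is an orthogonal projection and $\tau$ is bounded on $[0,T]$, we have $\|W\|_{L^2}^2\leq C\Vol(i_t)$. Thus
\[
 \frac d{dt}\Vol(i_t)\leq-\int_\Sigma\langle H,H+W\rangle\,d\mu+C\Vol(i_t)
 \leq\tfrac14\|W\|_{L^2}^2+C\Vol(i_t)\leq C\Vol(i_t),
\]
and the volume is bounded. Assume for a contradiction that $\|\II\|_{L^p}$ is bounded on $[0,T)$. We may take $4<p<\infty$. In this proof we choose $\alpha<1-4/p$.

We first find one graph chart for all times near $T$. Embed $M$ in a Euclidean space. The Euclidean second fundamental form of $i_t$ is at most $C(1+|\II|)$. We use the compactness theorem of Langer and Breuning \cite[Theorem 1.1]{Bre}. It states that immersions of closed $m$-manifolds with bounded image, bounded volume and bounded $\|\II\|_{L^p}$, $p>m$, subconverge in $C^1$ after reparametrization to a $W^{2,p}$ immersion. Let $i_*\in W^{2,p}\subset C^{1,\alpha}$ be such a limit along $t_n\to T$.

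Mollify $i_*$ at a small scale $r$ and project to $M$. The resulting smooth immersion $i_\sharp$ differs from $i_*$ by $O(r^{1+\alpha})$ in $C^0$ and by $O(r^\alpha)$ in $C^1$. Its second fundamental form is $O(r^{\alpha-1})$, so its focal radius is much larger than its distance from $i_*$. For a fixed small $r$, the immersion $i_*$ is therefore a graph $u_*$ over $i_\sharp$, inside the disc bundle. For large $n$ the same holds for $i_{t_n}$, with $u(t_n)\to u_*$ in $C^1$.

Fix a small $\rho>0$ and take $n$ with $\|u(t_n)-u_*\|_1<\rho$. Let $[t_n,t')\subset[t_n,T)$ be the largest interval on which the solution is a graph with $\|u-u_*\|_1<2\rho$. There $|\nabla^2u|\leq C(1+|\II|)$, so $u$ is bounded in $W^{2,p}$ and in $C^{1,\alpha}$. By \eqref{eq:quasi}, $\partial_tu$ is bounded in $L^p$. These bounds are independent of $n$. With $\vartheta=\frac12-\frac2p>0$, the Gagliardo--Nirenberg inequality gives
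\[
 \|u(t)-u(t_n)\|_1\leq C\|u(t)-u(t_n)\|_{L^p}^{\vartheta}\|u(t)-u(t_n)\|_{W^{2,p}}^{1-\vartheta}\leq C(T-t_n)^\vartheta .
\]
Hence $t'=T$ for large $n$.

Lemma~\ref{lem:bootstrap} now bounds all derivatives of $u$ on $[t_n,T)$. The graph and its reparametrization extend smoothly to $T$. Part (a) continues the solution past $T$, contradicting maximality.
\end{proof}

\subsection{Long-time existence and convergence}

Fix $(\bar\varphi,\bar i)$ as in Theorem~\ref{thm:stability} and put $\varepsilon=\|\varphi_0-\bar\varphi\|_{0,\alpha}$. By Joyce's theorem \cite[Section 10.4]{Joy}, there is a smooth family of torsion-free structures $\bar\varphi_\kappa$, for small $\kappa\in H^3(M,\mathbb R)$, with $\bar\varphi_0=\bar\varphi$ and $[\bar\varphi_\kappa]=[\bar\varphi]+\kappa$. Take $\kappa=[\varphi_0]-[\bar\varphi]$, so that $|\kappa|\leq C\varepsilon$, and write $\hat\varphi=\bar\varphi_\kappa$. Hats denote the operators of $\hat\varphi$. All constants below are uniform for small $\kappa$.

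We use the Laplacian--DeTurck flow $\partial_t\varphi=\Delta_\varphi\varphi+\Lie_Z\varphi$ of \cite{BX}, with background $\hat\varphi$. It has a unique short-time solution, and $\eta=\varphi-\hat\varphi$ is exact. Both $\tau$ and $Z$ are linear in $\hat\nabla\eta$, with coefficients depending smoothly on $\eta$. The linearization at $\hat\varphi$ on exact forms is $-\hat\Delta$. Consequently
\begin{equation}\label{eq:DeTurck}
 \partial_t\eta+\hat\Delta\eta=d\bigl(\Phi(\eta)\hat\nabla\eta\bigr),
\end{equation}
where $\Phi$ is a smooth pointwise function with $\Phi(0)=0$; see \cite[Lemma 4.1]{LW} and \cite[Lemma 3.1]{LL}. We need the following H\"older version of the estimates in those papers.

\begin{lemma}\label{lem:ambient}
There are $C,\sigma>0$ such that, for small $\varepsilon$, the solution of \eqref{eq:DeTurck} is global. With $m=\min\{t,1\}$, it satisfies
\begin{equation}\label{eq:ambient}
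 \|\eta\|_{0,\alpha}+m^{\frac{1-\alpha}2}\|\eta\|_1+m^{\frac12}\|\eta\|_{1,\alpha}\leq C\varepsilon e^{-\sigma t}.
\end{equation}
Moreover, $\eta\to0$ exponentially in every $C^k$ norm.
\end{lemma}

\begin{proof}
On exact forms, $\hat\Delta$ has a spectral gap that is uniform in $\kappa$. Choose $T_0\geq2$ so that $e^{-T_0\hat\Delta}$ has norm at most $\frac14$ on exact $C^{0,\alpha}$ forms. Let $\beta$ solve the linear equation
\[
 \partial_t\beta+\hat\Delta\beta=\Phi(\eta)\hat\nabla\eta ,
\]
starting from the coexact primitive of $\eta(0)$. Then $\|\beta(0)\|_{1,\alpha}\leq C\|\eta(0)\|_{0,\alpha}$, and $d\beta=\eta$ by uniqueness for the heat equation.

While $\|\beta\|_{\XX_\alpha}$ is small, \eqref{eq:interp} and Lemma~\ref{lem:weighted} give
\[
 \|\Phi(\eta)\hat\nabla\eta\|_{\YY_\alpha}\leq C\|\beta\|_{\XX_\alpha}^2,\qquad
 \|\beta\|_{\XX_\alpha}\leq C\|\eta(0)\|_{0,\alpha}+C\|\beta\|_{\XX_\alpha}^2 .
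\]
By continuity, $\|\beta\|_{\XX_\alpha}\leq2C\|\eta(0)\|_{0,\alpha}$ on the part of $[0,T_0]$ where the flow exists. With $\eta=d\beta$, the equation for $\beta$ satisfies the hypotheses of Lemma~\ref{lem:bootstrap}, because $\Phi(\eta)$ is small. All derivatives stay bounded and $\varphi$ stays uniformly positive, so the flow exists on all of $[0,T_0]$.

Apply Lemma~\ref{lem:weighted} to $\beta-e^{-t\hat\Delta}\beta(0)$. For small $\varepsilon$ this gives
\[
 \|\eta(T_0)\|_{0,\alpha}\leq\tfrac14\|\eta(0)\|_{0,\alpha}+C\|\eta(0)\|_{0,\alpha}^2\leq\tfrac12\|\eta(0)\|_{0,\alpha}.
\]
Iteration proves global existence and decay in $C^{0,\alpha}$. The $\XX_\alpha$ estimate, started at time $\max\{t-1,0\}$, gives the rest of \eqref{eq:ambient}. Lemma~\ref{lem:bootstrap}, started at $t-1$, bounds all derivatives uniformly for $t\geq1$. The inequality $\|\eta\|_k\leq C\|\eta\|_0^{1/2}\|\eta\|_{2k}^{1/2}$ gives their decay.
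\end{proof}

We now use graphs over $i_\sharp=\bar i$, with $N$, $D$ and $\Pi$ formed at $(\bar\varphi,\bar i)$. Let $-L$ be the linearization of \eqref{eq:graphH} at this pair. Thus $L$ is the Jacobi operator, which is self-adjoint and of Laplace type. We recall McLean's formula \cite{McL}
\[
 L=D^*D .
\]
To see it, use the identity $(i^*\psi/d\mu)^2+|i^*\varphi|^2=1$ of \cite{HL}. It gives
\[
 \Vol(i_u)-\int_\Sigma i_u^*\bar\psi=\tfrac12\|Du\|_{L^2}^2+O(\|u\|_1^3),
\]
and the integral is independent of $u$ because $d\bar\psi=0$. In particular, $L\geq0$ and $\ker L=\ker D$. There are therefore $C_0,\lambda>0$ with
\begin{equation}\label{eq:gap}
 \|e^{-tL}w\|_1\leq C_0e^{-\lambda t}\|w\|_1\qquad\text{if }\Pi w=0\text{ and }t\geq1 .
\end{equation}

Assume that $[i_0^*\varphi_0]=0$. Since $i_0$ is homotopic to $\bar i$, this says that $\bar i^*\kappa=0$. Apply Lemma~\ref{lem:family} to the family $\bar\varphi_\kappa$ over the subspace $\ker\bar i^*$. We obtain $\hat\varphi$-coassociative graphs $u_z=u_{\kappa,z}$ with $\|u_z\|_3\leq C(|z|+\varepsilon)$. They are calibrated, hence minimal. For a solution of \eqref{eq:graph} in the Laplacian--DeTurck background, set
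\[
 z(s)=\Pi u(s),\qquad \delta(s)=\|u(s)-u_{z(s)}\|_1,\qquad \varepsilon_s=\varepsilon e^{-\sigma s}.
\]

\begin{proposition}\label{prop:step}
There are $T_0\geq2$ and $\rho,C>0$ with the following property. Suppose that the solution is a graph at time $s$ and that $|z(s)|+\delta(s)+\varepsilon\leq\rho$. Then it exists as a graph on $[s,s+T_0]$, and
\begin{align}
 \|u(s+\cdot)-u_{z(s)}\|_{\XX_0}&\leq C(\delta(s)+\varepsilon_s),\label{eq:step1}\\
 \delta(s+T_0)+|z(s+T_0)-z(s)|&\leq\tfrac12\delta(s)+C\varepsilon_s.\label{eq:step2}
\end{align}
\end{proposition}

\begin{proof}
Write $z=z(s)$ and $w(t)=u(s+t)-u_z$. Then $\Pi w(0)=0$ and $z(s+t)-z=\Pi w(t)$. The map $z\mapsto u_z$ is Lipschitz into $C^1$. So, while $z$ and $w$ are small,
\begin{equation}\label{eq:recentre}
 \delta(s+t)+|z(s+t)-z|\leq C_1\|w(t)\|_1
\end{equation}
for a fixed constant $C_1$. Choose $T_0\geq2$ with $C_0C_1e^{-\lambda T_0}\leq\frac14$. Subsequent constants may depend on $T_0$.

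Work on an interval $[0,T]\subset[0,T_0]$ on which the graph exists and
\[
 \varrho=|z|+\varepsilon+\|w\|_{\XX_0}
\]
is small. By \eqref{eq:interp}, $|u|_t+|\nabla u|_t+t^{1/2}|\nabla^2u|_t\leq C\varrho$. The maps $i_u$ are uniformly Lipschitz, so \eqref{eq:ambient} gives
\begin{equation}\label{eq:along}
 |\eta\circ i_u|_t\leq C\varepsilon_s,\qquad |(\hat\nabla\eta)\circ i_u|_t\leq C\varepsilon_st^{\frac{\alpha-1}2}.
\end{equation}
Let $\MM(u)$ and $\hat\MM(u)$ denote \eqref{eq:graphH} for $\varphi$ and $\hat\varphi$ respectively. The equation for $w$ is
\[
 \partial_tw+Lw=\bigl(\hat\MM(u)+Lw\bigr)+\bigl(\MM(u)-\hat\MM(u)-p_uZ\bigr)+p_uW=:f_1+f_2+f_3 .
\]
We estimate the three terms in turn.

Since $\hat\MM(u_z)=0$, the fundamental theorem of calculus gives
\[
 \hat\MM(u)=\hat a(u)\nabla^2w+\bigl(\hat a(u)-\hat a(u_z)\bigr)\nabla^2u_z+\hat b(u)-\hat b(u_z)
 =\hat a(u)\nabla^2w+B\cdot(w,\nabla w).
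\]
Here $\hat a(u)$ and $B$ are smooth functions of $x,\kappa,z,w,\nabla w$. When $\kappa$, $z$ and $w$ vanish, they are the coefficients of $-L$. They therefore differ from those coefficients by at most $C\varrho$ in $|\cdot|_t$, and
\[
 \|f_1\|_{\YY_0}\leq C\varrho\|w\|_{\XX_0}.
\]

Each term of $f_2$ is a coefficient bounded in $|\cdot|_t$ multiplied by one of $\eta\circ i_u$, $(\eta\circ i_u)\nabla^2u$ and $(\hat\nabla\eta)\circ i_u$. Thus $\|f_2\|_{\YY_0}\leq C\varepsilon_s$ by \eqref{eq:along}.

For $f_3$, use Lemma~\ref{lem:P}(b) with $h$ the metric induced by $(\bar\varphi,\bar i)$. It applies because $|A-I|_t\leq C\varrho$. Since $\tau$ is linear in $\hat\nabla\eta$, \eqref{eq:along} gives $|\theta|_t\leq C\varepsilon_st^{(\alpha-1)/2}$. Hence $|P\theta|_t\leq C\varepsilon_st^{-1/2}$. The coefficients of $p_uJ^*$ are bounded in $|\cdot|_t$, so $\|f_3\|_{\YY_0}\leq C\varepsilon_s$.

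Lemma~\ref{lem:weighted} now yields
\[
 \|w\|_{\XX_0}\leq C\bigl(\delta(s)+\varepsilon_s+\varrho\|w\|_{\XX_0}\bigr).
\]
For small $\rho$, continuity in $T$ gives \eqref{eq:step1} and $\varrho\leq C\rho$ for as long as the solution exists in $[s,s+T_0]$. In particular, it remains a graph. Its second fundamental form is bounded away from the starting time, so it exists on the whole interval by Theorem~\ref{thm:existence}(c).

Finally, apply Lemma~\ref{lem:weighted} to $w-e^{-tL}w(0)$ and use \eqref{eq:gap}. We get
\[
 \|w(T_0)\|_1\leq\bigl(C_0e^{-\lambda T_0}+C\rho\bigr)\delta(s)+C\varepsilon_s .
\]
For small $\rho$, this and \eqref{eq:recentre} give \eqref{eq:step2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The class $[i_t^*\varphi_t]$ is constant, so (ii) implies (i).

Assume (i). Put $\delta_n=\delta(nT_0)$ and $z_n=z(nT_0)$. Initially $\delta_0+|z_0|\leq C\varepsilon_0$. If Proposition~\ref{prop:step} applies at the first $n$ steps, then summing \eqref{eq:step2} gives
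\[
 \sum_{k\leq n}\delta_k+\sum_{k<n}|z_{k+1}-z_k|\leq C(\delta_0+\varepsilon),
\]
with $C$ independent of $n$. For small $\varepsilon_0$ the proposition therefore applies at the next step. By induction the solution is global, and $\|u(t)\|_1\leq C\varepsilon_0$ for all $t$.

By \eqref{eq:step2}, $\delta_n\to0$ and $z_n\to z_\infty$ exponentially. By \eqref{eq:step1}, $u(t)\to u_{z_\infty}$ exponentially in $C^1$. Applying \eqref{eq:step1} with $s=t-1$ bounds $u(t)$ in $C^{2,\alpha}$ for all $t\geq1$. Lemmas~\ref{lem:bootstrap} and \ref{lem:ambient} then bound every derivative, and interpolation gives exponential convergence in every $C^k$ norm.

It remains to undo the two changes of gauge. The field $Z$ decays exponentially in every norm. So does $\partial_tu$, by \eqref{eq:graph}, and hence so does the tangential field $Y$. By Gronwall's inequality, the flows of $-Z$ and $-Y$ and their inverses are bounded in every $C^k$ norm. These flows therefore converge smoothly and exponentially to diffeomorphisms $F_\infty\in\mathrm{Diff}_0(M)$ and $\chi_\infty\in\mathrm{Diff}(\Sigma)$. Including the initial reparametrization in $\chi_\infty$, the solution of \eqref{eq:flow} converges to
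\[
 \bigl(F_\infty^*\hat\varphi,\ F_\infty^{-1}\circ i_{u_{z_\infty}}\circ\chi_\infty\bigr).
\]
This is a torsion-free coassociative pair. If $[\varphi_0]=[\bar\varphi]$, then $\kappa=0$, so (i) holds and $\hat\varphi=\bar\varphi$.
\end{proof}

\begin{remark}
If $\bar i$ is embedded, then so are all $i_t$ and $i_\infty$, and their tubular radii have a positive lower bound. Choose the extension radius in \eqref{eq:DP} below this bound. Then $X$ decays exponentially in every norm, so the solution of \eqref{eq:DP} converges as well.
\end{remark}

\begin{remark}\label{rem:loop}
Take a linear coassociative $S^1\times T^3$ in a flat $T^7$. Insert a loop of size $r$ into the circle, inside a flat two-torus orthogonal to $T^3$. This changes the immersion by $O(r^{1-\beta})$ in $C^{0,\beta}$. Here $W=0$, and the curve moves by curve shortening flow. Its rotation number is $\pm1$, so its length $l$ and curvature $k$ satisfy $l'=-\int k^2\leq-4\pi^2/l$. Thus $T<\infty$, and Theorem~\ref{thm:stability} fails with $C^{0,\beta}$ in place of $C^1$.
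\end{remark}

\section{A compact example with a finite-time singularity}\label{sec:example}

\subsection{The ambient flow}

Let $\bar\omega$ be the Ricci-flat K\"ahler form on $Q$, and let $\Omega$ be a holomorphic volume form with $\frac16\bar\omega^3=\frac14\Re\Omega\wedge\Im\Omega$. Let $r$ be the coordinate on $S^1$. For a K\"ahler form $\omega$ put
\[
 \varphi_\omega=dr\wedge\omega+\Re\Omega,\qquad e^{3f}=\omega^3/\bar\omega^3 ,
\]
so that $\bar\varphi=\varphi_{\bar\omega}$. The pair $(e^{-f}\omega,\Omega)$ is an $SU(3)$ structure. Hence $\varphi_\omega$ is a closed $G_2$ structure with metric $e^{2f}dr^2+e^{-f}g_\omega$. In this section $Z$ is the gradient of $f$ for this metric, and $d^cf=-df\circ I$, where $I$ is the complex structure.

The following reduction is due to Picard and Suan \cite{PS}. We check it in our normalization, since the restriction of $\tau$ is needed below.

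\begin{lemma}\label{lem:PS}
We have $\tau+Z\ip\varphi_\omega=-3\,dr\wedge d^c(e^f)$. Consequently, if $\omega_t=\omega_0+dd^cv_t$ and $\partial_tv=3e^f$, then $\varphi_{\omega_t}$ solves $\partial_t\varphi=\Delta_\varphi\varphi+\Lie_Z\varphi$.
\end{lemma}

\begin{proof}
Choose an orthonormal coframe with
\[
 e^0=e^fdr,\qquad e^{-f}\omega=e^{12}+e^{34}+e^{56},\qquad
 \Omega=(e^1+\sqrt{-1}e^2)\wedge(e^3+\sqrt{-1}e^4)\wedge(e^5+\sqrt{-1}e^6).
\]
The form $\tau=-*d*\varphi$ does not depend on the orientation, and we use $e^{0123456}$. Then $\psi=\frac12e^{-2f}\omega^2-e^fdr\wedge\Im\Omega$. Both sides of the claimed identity are linear in $df$, so we may assume that $df=e^1$ at the point. We find
\[
 d\psi=-2e^{13456}+e^{01235}-e^{01246},\qquad
 \tau=-2e^{02}-e^{35}+e^{46},\qquad Z\ip\varphi=-e^{02}+e^{35}-e^{46}.
\]
The last two forms add up to $-3e^{02}$, as claimed. Applying $d$ gives $\Delta_\varphi\varphi+\Lie_Z\varphi=3\,dr\wedge dd^c(e^f)$.
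\end{proof}

The scalar equation for $v$ is strictly parabolic, so it has a short-time solution with $v_0=0$. The corresponding Laplacian flow is global and convergent by \cite{PS}. For $\omega_0$ near $\bar\omega$, this also follows from Lemma~\ref{lem:ambient}.

\subsection{The motion of hyperplane sections}

Choose a hyperplane section of $Q$ whose only singularity is an ordinary double point $x_0$. Any singular member of a Lefschetz pencil will do \cite[Chapter 2]{Voi}. Take coordinates in which the hyperplane is $\{z_0=0\}$ and $x_0=[0:1:0:0:0]$. For $a\in\mathbb C^4$ put
\[
 S_a=Q\cap\{z_0+a\cdot z=0\},\qquad a\cdot z=\sum_{k=1}^4a_kz_k .
\]
We place $S_a$ in a slice $\{r=\text{const}\}$. Its smooth part is coassociative for every $\varphi_\omega$, because $dr$ and $\Omega$ restrict to zero.

For $b\in\mathbb C^4$, let $V_b$ be the normal velocity of $s\mapsto S_{a+sb}$ at $s=0$. Then $JV_b=\Re\zeta_b$, where $\zeta_b=(V_b\ip\Omega)|_{S_a}$. Up to sign, $\zeta_b$ is the Poincar\'e residue of $(b\cdot z)\,\Omega/(z_0+a\cdot z)$. It is holomorphic and independent of $\omega$. Using the complex orientation and integrating over the smooth part, define
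\[
 G_a(b,b')=\int_{S_a}\langle V_b,V_{b'}\rangle\,d\mu=\frac12\int_{S_a}\Re\zeta_b\wedge\Re\zeta_{b'},\qquad
 \ell_{t,a}(b)=\int_{S_a}df_t(V_b)\,d\mu_t .
\]
The second expression shows that $G_a$ is independent of $\omega$. Let $\mathbf b(t,a)\in\mathbb C^4$ be determined by $G_a(\mathbf b,\cdot)=\ell_{t,a}$.

\begin{proposition}\label{prop:ODE}
Suppose that $\dot a=\mathbf b(t,a)$ and that the surfaces $S_{a(t)}$ are smooth. After the change of gauge in Section~\ref{sec:basics}, these surfaces form a solution of \eqref{eq:flow}.
\end{proposition}

\begin{proof}
We must show that $H+W-Z^\perp=V_{\mathbf b}$. Lemma~\ref{lem:PS} gives $\theta=-JZ^\perp$. By \eqref{eq:J},
\begin{equation}\label{eq:HZ}
 H=2Z^\perp .
\end{equation}
Proposition~\ref{prop:agree} gives $D(H+W-Z^\perp)=-d\theta+d\theta=0$ and $\Pi W=0$. Hence
\[
 H+W-Z^\perp=\Pi(H+W-Z^\perp)=\Pi Z^\perp .
\]
We now identify $\ker D$. For the complex orientation, which is opposite to the one in \eqref{eq:J}, the space $J(\ker D)$ consists of the harmonic self-dual forms. The induced metric is conformal to a K\"ahler metric, so this space is $\mathbb R\,\omega|_{S_a}\oplus\Re H^0(K_{S_a})$. The surface $S_a$ is a smooth quintic in $\mathbb{CP}^3$. Thus $K_{S_a}=\mathcal O(1)$, and $b\mapsto\zeta_b$ is an isomorphism from $\mathbb C^4$ to $H^0(K_{S_a})$. Since $J\partial_r=\omega|_{S_a}$, we obtain
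\[
 \ker D=\mathbb R\,\partial_r\oplus\{V_b:b\in\mathbb C^4\}.
\]
The field $\partial_r$ is pointwise orthogonal to $Z$ and to every $V_b$. The definition of $\mathbf b$ therefore says that $\Pi Z^\perp=V_{\mathbf b}$.
\end{proof}

By the holomorphic Morse lemma with parameters, there are coordinates $w$ on $Q$ near $x_0$, depending holomorphically on small $a$, such that
\begin{equation}\label{eq:Morse}
 (z_0+a\cdot z)/z_1=c(a)+w_1^2+w_2^2+w_3^2 .
\end{equation}
The critical value $c$ is holomorphic, with $c(0)=0$ and $dc_0(b)=b_1$. For small $a$, the surface $S_a$ is smooth exactly when $c(a)\neq0$.

\begin{lemma}\label{lem:continuous}
The field $\mathbf b(t,a)$ is defined and continuous for all small $a$ and small $t\geq0$. It is smooth where $c(a)\neq0$.
\end{lemma}

\begin{proof}
The differential of \eqref{eq:Morse} has norm comparable to $|w|$, so $|V_b|\leq C|b|/|w|$ near $x_0$. An affine quadric meets the ball $\{|w|\leq R\}$ in a set of volume at most $CR^4$, independently of $c(a)$. Summing over dyadic annuli gives
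\begin{equation}\label{eq:tail}
 \int_{S_a\cap\{|w|\leq R\}}|w|^{-q}\,d\mu\leq C_qR^{4-q}\qquad(0\leq q<4).
\end{equation}
This ball therefore contributes $O(R^2)$ to $G_a$ and $O(R^3)$ to $\ell_{t,a}$, uniformly in $(t,a)$. Away from $x_0$ the surfaces and the integrands vary smoothly. Hence $G$ and $\ell$ are finite and continuous, and they are smooth where $S_a$ is smooth. Finally, $G_a$ is positive definite, because $b\cdot z$ does not vanish identically on $S_a$ when $b\neq0$.
\end{proof}

\subsection{Formation of a node}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
We first choose the K\"ahler form. Define $b_*\neq0$ by $G_0(b_*,\cdot)=\Re dc_0$. This vector is independent of $\omega_0$, and
\begin{equation}\label{eq:transverse}
 \Re dc_0(\mathbf b(0,0))=\ell_{0,0}(b_*).
\end{equation}
Choose a smooth point of $S_0$ where $V_{b_*}\neq0$. Take a real function $h$ on $Q$, supported near this point and vanishing on $S_0$, such that $dh(V_{b_*})$ is nonnegative and not identically zero along $S_0$. A cutoff times the real part of a suitable holomorphic defining function has these properties. Since $h|_{S_0}=0$, the function $dh(V_{b_*})$ does not depend on the metric.

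By Yau's theorem \cite{Yau}, for each $s>0$ there is a K\"ahler form $\omega_0\in[\bar\omega]$ with $f=sh+\text{const}$. By the implicit function theorem it tends smoothly to $\bar\omega$ as $s\to0$. Fix $s$ so small that $\varphi_0=\varphi_{\omega_0}$ lies in the prescribed neighborhood. The right-hand side of \eqref{eq:transverse} is $s\int_{S_0}dh(V_{b_*})\,d\mu>0$. By Lemma~\ref{lem:continuous}, there are $t_1,\rho,c_0,K>0$ with
\[
 \Re dc_a(\mathbf b(t,a))\geq c_0,\qquad |\mathbf b(t,a)|\leq K
 \qquad(0\leq t\leq t_1,\ |a|\leq\rho).
\]

We next choose the initial surface by flowing backwards from the node. Fix $0<T<\min\{t_1,\rho/K\}$. Peano's theorem gives a $C^1$ solution of $\dot a=\mathbf b(t,a)$ on $[0,T]$ with $a(T)=0$ and $|a|<\rho$. It satisfies $\Re c(a(t))\leq-c_0(T-t)$, and hence
\begin{equation}\label{eq:rate}
 c_0(T-t)\leq|c(a(t))|\leq C(T-t),\qquad \frac{c(a(t))}{T-t}\longrightarrow-c_*,
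\end{equation}
where $c_*=dc_0(\mathbf b(T,0))\neq0$. So $S_{a(t)}$ is smooth for $t<T$, and $a$ is smooth on $[0,T)$. Let $i_0$ be the inclusion of $S_{a(0)}$. By Proposition~\ref{prop:ODE} and uniqueness, these surfaces give the solution from $(\varphi_0,i_0)$ on $[0,T)$.

The change of gauge is smooth across $T$, so we may check (b) and (c) on $S_{a(t)}$. These surfaces converge to the nodal surface $S_0$, smoothly away from $x_0$. The centre of the coordinates $w$ lies within $O(T-t)$ of $x_0$. By \eqref{eq:Morse} and \eqref{eq:rate}, the dilations by $(T-t)^{-1/2}$ converge smoothly on compact sets to $\{w_1^2+w_2^2+w_3^2=c_*\}$, in a flat metric. This proves (b).

The limiting quadric is not totally geodesic, which gives the lower bound for $\sup|\II|^2$. In particular, the solution does not extend to time $T$, and (a) follows. Near $x_0$, equation \eqref{eq:Morse} gives $|\II|\leq C/|w|$ and $|w|^2\geq|c(a)|$ on $S_a$. Elsewhere $\II$ is bounded. The upper bound now follows from \eqref{eq:rate}, and the $L^p$ bound for $p<4$ follows from \eqref{eq:tail}. The mean curvature is bounded by \eqref{eq:HZ}.
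\end{proof}

\section{Further questions}\label{sec:questions}

\noindent\textbf{1. Is $C^0$ closeness of the ambient structure enough?}
It suffices for the Laplacian flow by \cite{LL}. Our proof of Theorem~\ref{thm:stability} works for every $\alpha>0$ but not for $\alpha=0$, because nothing would then compensate for the loss in Lemma~\ref{lem:P}(b).

\medskip\noindent\textbf{2. Does a bound on $\|\II\|_{L^4}$ prevent singularities?}
This is the one exponent not decided by Theorems~\ref{thm:existence} and \ref{thm:singular}. Our example is not a counterexample, since the second fundamental form of the limiting cone is not in $L^4$ near the vertex.

\medskip\noindent\textbf{3. Is the extension of \cite{DP} solvable from other data?}
The correction \eqref{eq:W} agrees with theirs on coassociatives, but in general not elsewhere. We have not decided whether their equation, which keeps a nonzero pullback constant, always has a smooth short-time solution.

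\end{document}
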